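# Threshold cascades in random networks with arbitrary overlapping communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupechoux and Lelarge determined when a single vertex triggers a global threshold cascade in a configuration model with disjoint cliques, assuming that all vertices of a clique share one threshold. We allow arbitrary community graphs, overlapping communities and individual thresholds, under a first moment condition. We determine the probability of a global cascade and bound its size by two deterministic constants. In the irreducible case both bounds are sharp, and they generically coincide. We also determine the largest cascade that an adversary can cause with a sublinear seed set.

## 1. Introduction

Give each vertex $v$ of a directed multigraph a threshold $k(v)\in\{0,1,\dots,\infty\}$. An undirected edge is a pair of arcs. Starting from a seed set $S$, a vertex becomes permanently active once at least $k(v)$ arcs enter it from active vertices. Write $[S]$ for the final active set and $[u]=[\{u\}]$. The threshold used in [1] is our $k(v)-1$.

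### Previous results

For configuration models without clustering, the final size was found by Amini [4] and Lelarge [3], and a central limit theorem was proved in [5]. Locally tree-like graphs with finitely many macroscopic communities are treated in [6].

Coupechoux and Lelarge [1, §4.2] replace a vertex of degree $d$ by a $d$-clique with probability $\gamma_d$. They assume bounded third moments and a common threshold within each clique. They obtain the cascade condition and, under a non-tangency hypothesis, the size of the cascade from a pivotal vertex. The common threshold is essential to their proof, because it makes a clique behave like one vertex.

Their bond percolation theorem has since been extended to arbitrary disjoint communities [7] and to overlapping ones [8]. Those results concern connected components, so they do not cover thresholds above one. For threshold cascades with overlapping cliques, Coupechoux and Lelarge [2] proved a phase transition on the infinite local limit, with bounded degrees. They offer it as a heuristic for the finite graph. See [9] for heuristics with triangles.

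Cooley, Lee and Ravelomanana [10] proved a general convergence theorem for finite-alphabet message passing, when the limiting recursion contracts near its fixed point. This does not describe a cascade from one seed, which starts at an unstable fixed point.

### What is new

The model below contains those of [1, 7, 8] and the finite version of [2].

- Theorem 1 finds the maximal effect of $o(n)$ adversarial seeds, with no stability or non-tangency hypothesis.
- Theorem 2 finds the probability of a global cascade from a uniform seed and bounds its size.
- Theorem 3 shows that, in the irreducible case, the bounds are optimal and generically equal.
- Corollary 4 removes the clique, common-threshold and third moment assumptions from the cascade theorem of [1], and includes the critical case.
- Corollary 5 proves the finite-graph phase transition suggested in [2], also for unbounded degrees.

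## 2. Model and results

### The network

The network is assembled from two kinds of *blocks*. Each block has finitely many *ports*, coloured from a countable set.

- A *person* is one vertex, with a threshold and a list of ports.
- A *group* is a finite directed multigraph. Each of its vertices is either *private*, and has a threshold, or is a *seat*. The seats are the ports of the group.

For each $n$ we are given a list of blocks with equally many person ports and seats of each colour. Independently for each colour, match the person ports to the seats by a uniform bijection, and identify each seat with its person. A matched pair is a *link*.

Each person and private vertex is marked as *counted* or not, and $\|U\|$ denotes the number of counted vertices in $U$. The *type* $\tau$ of a block records all its data, and $|\tau|$ is its number of vertices plus its number of ports. If $n_\tau$ blocks have type $\tau$, we assume

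$$\sum_\tau|\tau|p_\tau<\infty,\qquad \sum_\tau|\tau|\,\bigl|n_\tau/n-p_\tau\bigr|\to0. \tag{A}$$

By Scheffé's lemma, this says that the type frequencies and the mean size converge. Random lists satisfying (A) in probability are allowed. By conditioning and passing to subsequences, it suffices to treat deterministic lists.

Let $\sigma>0$ be the limit of the number of counted vertices divided by $n$. Let $\lambda_c$ be the corresponding limit for seats of colour $c$, and let $\mathcal C=\{c:\lambda_c>0\}$. A *random seat* of colour $c\in\mathcal C$ is a pair $(\tau,e)$, where $e$ is a seat of colour $c$ in $\tau$, chosen with probability $p_\tau/\lambda_c$. A *random person port* is defined in the same way.

The *limit tree* starts from a counted vertex $o$ of a block $\tau$, the pair being chosen with probability $p_\tau/\sigma$. Every unmatched port is then attached, recursively, to an independent random port of the same colour and opposite kind.

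Revealing links one at a time shows that the bounded-depth block neighbourhoods of two uniform counted vertices converge to independent copies of this tree. Hence empirical neighbourhood frequencies converge in probability. We call this *local convergence*.

### The recursion

Give the seats of a group thresholds $r=(r_f)$. For a seat $e$, replace $r_e$ by $\infty$ and run the dynamics inside the group. Let $b_e(r)$ be the final number of arcs into $e$ from active vertices.

Let $\mathcal X$ be the set of arrays $x=(x_{c,j})_{c\in\mathcal C,\,j\ge0}$ in $[0,1]$ that are nondecreasing in $j$. It is compact in the product topology. We read $x_c$ as the distribution function of a *residual threshold* in $\{0,1,\dots,\infty\}$.

Given $x$, give the seats $f$ of a group independent thresholds $R_f\sim x_{c(f)}$, where $c(f)$ is the colour of $f$. Let $B_c$ be distributed as $b_e(R)$ for a random seat $e$ of colour $c$. Give the ports $f$ of a person independent *exposures* $B_f\sim B_{c(f)}$. For a random person port $(\tau,e)$ of colour $c$, put

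$$\Psi(x)_{c,j}=\mathbb P\Bigl(\bigl(k_\tau-\textstyle\sum_{f\ne e}B_f\bigr)^+\le j\Bigr).$$

Also put

$$\Theta(x)=\sum_{\text{counted persons }\tau}p_\tau\,\mathbb P\Bigl(\sum_fB_f\ge k_\tau\Bigr)+\sum_{\text{groups }\tau}p_\tau\,\mathbb E N_\tau(R),$$

where $N_\tau(R)$ is the number of counted private vertices activated when the group is run with seat thresholds $R$.

Both maps are nondecreasing. They are continuous by dominated convergence, since a seat threshold above the in-degree acts like $\infty$.

Call $x$ a *barrier* if $x\ge\Psi(x)$. Call it a *strict barrier* if, for some $\varepsilon>0$,

$$x_{c,j}\ge\min\{1,\Psi(x)_{c,j}+\varepsilon/\lambda_c\}\quad\text{for all }c,j. \tag{1}$$

Let $x^0=\lim_t\Psi^t(0)$ be the least fixed point of $\Psi$, and define

$$\theta^0=\Theta(x^0),\qquad \theta^+=\inf\{\Theta(x):x\text{ is a strict barrier}\}.$$

**Theorem 1.** Assume (A).

(a) $\|[\varnothing]\|/n\ge\theta^0-o_{\mathbb P}(1)$.

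(b) For every $s_n=o(n)$,
$$\max_{|S|\le s_n}\|[S]\|/n\le\theta^++o_{\mathbb P}(1).$$
If $s_n/n\to0$ slowly enough, the left side converges in probability to $\theta^+$.

Seeds of positive density can be encoded as vertices of threshold zero. Theorem 1 then gives a law of large numbers whenever $\theta^0=\theta^+$.

### A single seed

Now suppose that all thresholds are at least $1$. Let $\rho$ be the probability that $[o]$ is infinite in the limit tree.

In that tree, a person receives nothing from its child groups before it is active. So $\rho$ is the survival probability of the following branching process, started from the ports that the root activates. A *particle* of colour $c$ is an unmatched port of colour $c$ of an active person. Attach it to a random seat, fill the other seats of that group with random persons, and run the dynamics inside the group. The children are the other ports of the newly activated persons.

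Let $Q_{cc'}\in[0,\infty]$ be the mean offspring matrix. A *class* is a strongly connected component, containing a cycle, of the digraph $\{c\to c':Q_{cc'}>0\}$. It is *supercritical* if the restriction of $Q$ to it has an infinite entry or spectral radius above $1$. We assume:

- **(B1)** Only finitely many rows of $Q$ are nonzero.
- **(B2)** There is no class in which every particle almost surely has exactly one child in that class.
- **(B3)** Either all persons are counted, or every arc into a seat comes from a counted private vertex.

Condition (B2) excludes degenerate cases such as a $2$-regular graph with all thresholds $1$.

Call $x$ *ignited* if $x_{c,0}>0$ for some $c$ in a supercritical class. Define

$$\theta^-=\inf\{\Theta(x):x\text{ is an ignited barrier}\}.$$

If a supercritical class exists, every strict barrier is ignited, so $\theta^-\le\theta^+$.

**Theorem 2.** Assume (A), (B1)–(B3), and that all thresholds are at least $1$. Let $\omega_n\to\infty$ with $\omega_n=o(n)$.

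(a) The fraction of counted vertices $u$ with $\|[u]\|\le\omega_n$ converges in probability to $1-\rho$.

(b) If $\rho>0$, then a supercritical class exists and $\theta^->0$. For every $\varepsilon\in(0,\theta^-)$, the fraction of counted vertices $u$ with
$$\theta^--\varepsilon\le\|[u]\|/n\le\theta^++\varepsilon$$
converges in probability to $\rho$.

We call the cascades in (b) *global*. If $\theta^-=\theta^+=\theta$, then for a uniform seed $\|[u]\|/n$ converges in law to $(1-\rho)\delta_0+\rho\delta_\theta$.

**Theorem 3.** In the setting of Theorem 2, suppose $\rho>0$.

(a) One can modify $o(n)$ persons, preserving (A) with the same $p$, so that global cascades have size $(\theta^++o_{\mathbb P}(1))n$.

Suppose further that $\mathcal C$ is finite and forms one class (the *irreducible case*).

(b) The same holds with $\theta^-$ in place of $\theta^+$.

(c) Give each person threshold $\infty$ independently with probability $1-\pi$. Then $\theta^-(\pi)=\theta^+(\pi)$ for all but countably many $\pi$ at which the class is supercritical.

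We do not claim generic equality outside the irreducible case.

## 3. Two applications

### Disjoint communities

In the hierarchical configuration model [7] there are $n$ communities. Each is a finite graph $H$, here with thresholds, and has $d_H$ half-edges, each owned by one of its vertices. The half-edges are paired uniformly. Assume that the frequencies converge to $p_H$, that the means of $|H|$ and $d_H$ converge to their finite limiting means $\sigma$ and $\lambda$, and that $\lambda>0$.

Suppose each half-edge independently delivers one active neighbour with probability $a$. Define

$$F(a)=\frac1\lambda\sum_Hp_H\sum_e\mathbb P(\text{the half-edges other than }e\text{ activate the owner of }e),$$

$$V(a)=\sum_Hp_H\,\mathbb E(\text{number of active vertices of }H).$$

Let $a^+=\inf\{a:F(a)<a\}$, with $\inf\varnothing=1$.

When all thresholds are positive, let $o(H,e)$ count the other half-edges whose owners are activated by a delivery through $e$ alone. Let $o(H,v)$ count the half-edges whose owners are active when $H$ is run from the seed $v$. Put

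$$\nu=\frac1\lambda\sum_Hp_H\sum_eo(H,e).$$

**Corollary 4.** Suppose all thresholds are positive and $o(H,e)$ is not identically $1$ on the support of $p$. Then Theorem 2 holds with

$$\rho=\frac1\sigma\sum_Hp_H\sum_{v\in H}\bigl(1-\xi^{o(H,v)}\bigr),$$

where $\xi$ is the least root in $[0,1]$ of $\lambda\xi=\sum_Hp_H\sum_e\xi^{o(H,e)}$. We have $\rho>0$ if and only if $\nu>1$. In that case

$$\theta^\pm=V(a^\pm),\qquad a^-=\min\{a>0:F(a)\le a\}.$$

If $\nu<1$ and $\sum_Hp_Hd_H^2<\infty$, then $o(n)$ adversarial seeds activate only $o_{\mathbb P}(n)$ vertices.

*Proof.* Make the vertices of $H$ private and counted. Turn each half-edge into a seat, joined in both directions to its owner. Take uncounted persons with two ports and threshold $1$, and use one colour. This subdivides each external edge by a relay and does not change which original vertices become active.

A seat with positive threshold can become active only after its owner. Hence $\Psi(x)_0=F(x_0)$, $\Psi(x)_j=1$ for $j\ge1$, and $\Theta(x)=V(x_0)$. The branching process has offspring $o(H,e)$. These facts give the formulas.

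For the last claim, the probability in the definition of $F$ is at most $d_Ha$. Dominated convergence gives $F(a)/a\to\nu<1$ as $a\downarrow0$. So $a^+=0$ and $\theta^+=V(0)=0$, and Theorem 1(b) applies. ∎

In the model and notation of [1], direct substitution gives

$$\nu=\frac1\lambda\sum_dd(d-1)p_dt_{d0},\qquad h(z)=\lambda z\bigl(1-F(1-z)\bigr).$$

Thus $\zeta=1-a^-$ and $V(a^-)=\tilde\gamma L(\zeta)$, and their non-tangency hypothesis implies $a^-=a^+$. Their conditioning on simplicity has probability bounded away from zero, so it preserves convergence in probability. This recovers their cascade condition and cascade size.

With *independent* thresholds inside cliques, we obtain instead

$$\nu=\frac1\lambda\sum_dd\,p_d\,t_{d0}\bigl[(1-\gamma_d)(d-1)+\gamma_dm_d\bigr],$$

where $m_d$ is the expected number of further vertices of $K_d$ activated by one seed. Unlike in [1], the cascade condition now depends on $\gamma$. For degree $3$, with threshold $1$ with probability $t$ and threshold $2$ otherwise, it reads $2t(1-\gamma_3(1-t)^2)>1$.

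The two size bounds can differ. Take a $5$-regular graph with thresholds $1,3,4$ in proportions $5:7:2$. Then $F(a)=a+\frac37a(1-a)(1-2a)^2$, so $a^-=1/2$ and $a^+=1$.

### Overlapping cliques

Match $n$ individuals to communities by a bipartite configuration model. Assume that both degree distributions converge, together with their finite positive means. Make each community a clique. Fix $q\in(0,1)$ and set $k(v)=\lfloor q\deg v\rfloor+1$, counting edges with multiplicity. The local limit is the infinite graph of [2].

**Corollary 5.** Unless both size-biased degree distributions are concentrated on $2$, Theorem 2 applies. In particular, the probability that a uniform seed activates a positive fraction of the finite graph converges to the probability of an infinite cascade in the local limit.

*Proof.* Colour each port by the size of its community, and condition on these colours. The thresholds are then fixed, and the matching is uniform within each colour. The colours form a sample without replacement, so (A) holds in probability. All persons are counted, which gives (B3).

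If $q(w-1)\ge1$, all members of a $w$-clique have threshold at least $2$, so colour $w$ has no children. This gives (B1).

Suppose a class $J$ violates (B2), and let $w\in J$. With positive probability, the other $w-1$ members of the clique have the same type. The number of children in $J$ is then a multiple of $w-1$. Hence $J=\{2\}$, and the other member almost surely has exactly one further port of colour $2$. Its further ports have independent size-biased colours, so both size-biased distributions are concentrated on $2$. ∎

## 4. Deterministic facts about messages

**Lemma 6.** (a) Suppose each link $l$, with person $v$ and seat $e$, carries numbers $r_l,b_l\ge0$ such that

$$r_l\le\Bigl(k(v)-\sum_{l'\ni v,\ l'\ne l}b_{l'}\Bigr)^+,\qquad b_l\ge b_e(r). \tag{2}$$

Then every person $v\in[\varnothing]$ satisfies $\sum_{l\ni v}b_l\ge k(v)$. Every private vertex in $[\varnothing]$ is activated when its group is run with seat thresholds $r$.

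(b) On a finite tree of blocks, give unmatched seats threshold $\infty$ and unmatched person ports exposure $0$. Compute the messages towards the root with equality in (2). Then the tests in (a) identify exactly the active persons and private vertices of the root block.

*Proof.* (a) Activate vertices one at a time. We show by induction that, while the person of a link $l$ is inactive, at most $b_l$ active arcs enter its seat.

Suppose this held at all earlier times. When a person $v$ was activated, the seat of each link $l\ni v$ had at least $(k(v)-\sum_{l'\ne l}b_{l'})^+\ge r_l$ active incoming arcs. So the activations so far in each group form a legal sequence for the seat thresholds $r$. If the person at a seat $e$ is inactive, this sequence avoids $e$, and at most $b_e(r)$ active arcs enter $e$. This completes the induction, and both conclusions follow.

(b) The descendants of a person interact with the rest of the tree only through that person. Until it is activated, they evolve as if its threshold were infinite. Afterwards they have no further effect on the rest. They can therefore be deleted, if the person's threshold is reduced by the exposure they supply. Repeat from the leaves. ∎

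## 5. The main estimate

Local convergence gives only lower bounds, because a few late activations might start a large avalanche. This section proves the upper bound for finite message systems.

That late changes should spread subcritically is an idea from [13] and [10]. We combine it with a differentiation argument that supplies stability, and with a first moment comparison to a planted model, in the spirit of [11].

Consider the same random matching, with finitely many types and colours, $n_\tau/n\to p_\tau\ge0$, and all $\lambda_c>0$. A *side* $d$ is a colour together with a choice of person or group. Write $\bar d$ for the opposite side and $\lambda_d$ for the density of the colour. Let $D$ bound the number of ports in a block.

Each port sends a *level* in $\{0,\dots,M\}$ to its partner. Each port $e$ of a type has a response $\varphi_e$, which is a nondecreasing function of the levels received at the *other* ports of its block. Each type also has a nonnegative weight, which is a nondecreasing function of all its received levels. An assignment of levels is *closed* if every port sends at least its response.

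Describe laws of sent levels by their tails $z_{d,j}=\mathbb P(\text{level}\ge j)$, for $1\le j\le M$. Suppose ports on side $d$ receive independent levels with law $z_{\bar d}$. Let $\Phi(z)_d$ be the law of the response at a random port on side $d$. Let $W(z)=\sum_\tau p_\tau\mathbb E(\text{weight of }\tau)$. Both are polynomial maps, and they are monotone on laws.

**Proposition 7.** Let $z^*$ be a family of laws with $\Phi(z^*)_{d,j}<z^*_{d,j}$ whenever $z^*_{d,j}<1$. For every $\varepsilon>0$, with probability $1-e^{-\Omega(n)}$ there is a closed assignment of total weight at most $(W(z^*)+\varepsilon)n$.

*Proof.* **Step 1: a stable perturbation.** In $\lfloor sn_\tau\rfloor$ blocks of each type, replace all responses by the constant $M$, and regard these blocks as new types. This leaves $W$ unchanged and replaces $\Phi$ by $\Phi_s=s+(1-s)\Phi$. A closed assignment for the new system is closed for the old one.

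Let $z(s)=\lim_t\Phi_s^t(0)$. For small $s$ we have $\Phi_s(z^*)\le z^*$, so $z(s)\le z^*$. The function $z(s)$ is nondecreasing, so we may fix a small $s>0$ at which it is differentiable. From now on we work in this perturbed system.

Write $z=z(s)$ and $u=z'(s)\ge0$, and let $A$ be the Jacobian of $\Phi_s$ at $z$. Say that a level *crosses* $j$ if it passes from below $j$ to at least $j$. Differentiating with respect to a tail probability gives

$$A_{(d',j'),(d,j)}=\frac1{\lambda_{d'}}\sum_\tau p_\tau\sum_{\substack{g\in d',\ f\in\bar d\\ f\ne g}}\mathbb P(\varphi_g\text{ crosses }j'\text{ when the input at }f\text{ goes from }j-1\text{ to }j), \tag{3}$$

where $f,g$ range over the ports of $\tau$. In particular $A\ge0$.

Differentiating $z=\Phi_s(z)$ in $s$ gives $u=Au+(1-z)/(1-s)$. On the set $I=\{(d,j):z_{d,j}<1\}$ we therefore have, coordinatewise,

$$u_I>0,\qquad A_{II}u_I<u_I. \tag{4}$$

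**Step 2: avalanches in equilibrium.** Let $\mu_d$ be the law with tails $z_d$. The *label* of a port is the pair (level sent, level received). The *state* of a block is its type together with all its labels.

In *equilibrium*, types have densities $p_\tau$, received levels are independent with laws $\mu_{\bar d}$, and every port sends its response. Let $\Pi$ be the resulting measure on states. A response ignores the input at its own port, so a random port on side $d$ has label law $\mu_d\otimes\mu_{\bar d}$. Call a label *admissible* if it has positive probability.

The *ideal avalanche* starts at a port on side $d$ with an admissible label $(i,b)$, and raises its sent level to $M$. Attach an equilibrium block through a random port on side $\bar d$, conditioned to have label $(b,i)$. Deliver the new level and recompute the responses of this block. Continue independently from every port whose response rose, delivering its new response. Let $Z$ be the number of blocks attached. We claim that

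$$\mathbb EZ<\infty. \tag{5}$$

Split a rise from $i$ to $i'$, at a port on side $d$ that receives $b$, into *unit rises* of kinds $(d,j,b)$, for $i<j\le i'$. Since $\mu_d(i)>0$, each has $(d,j)\in I$.

Given $b$, the law of the attached block's type, entry port and other inputs does not depend on $i$. By telescoping, the expected numbers of unit rises in successive generations evolve by a nonnegative matrix $K$. Its entry $K_{(d,j,b),(d',j',b')}$ is the expected number of ports on side $d'$ that receive $b'$ and cross $j'$ when the input goes from $j-1$ to $j$.

Averaging over $b\sim\mu_{\bar d}$ removes the conditioning on the attached block. The input at a port is independent of whether its response crosses $j'$. So (3) gives

$$\sum_b\lambda_d\,\mu_{\bar d}(b)\,K_{(d,j,b),(d',j',b')}=\lambda_{d'}\,\mu_{\bar d'}(b')\,A_{(d',j'),(d,j)}.$$

By (4), the positive vector $v_{(d,j,b)}=\lambda_du_{d,j}\mu_{\bar d}(b)$ satisfies $vK<v$. Hence $K$ has spectral radius below $1$, which proves (5).

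**Step 3: typical labellings.** A labelling of all ports is *$\beta$-typical* if its state counts, divided by $n$, are within $\beta$ of $\Pi$ in $\ell^1$. It is *compatible* with the matching if matched ports have reversed labels.

For each $\beta>0$, a compatible $\beta$-typical labelling exists with probability $1-e^{-\Omega(n)}$. To see this, start with all levels zero and update all ports simultaneously $t$ times. On the limit tree, the inputs of a block are independent with laws $\Phi_s^t(0)\uparrow z$. They are nondecreasing in $t$, so they agree with those of the previous round with probability tending to $1$. For a large fixed $t$ and all large $n$, the expected state densities are therefore within $\beta/2$ of $\Pi$. Switching two links changes each count by $O(1)$, so the Azuma–Hoeffding inequality gives the assertion.

Next we show that

$$\sum_{\ell\ \beta\text{-typical}}\mathbb P(\ell\text{ is compatible})\le\exp\bigl(\omega(\beta)n+o(n)\bigr), \tag{6}$$

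where $\omega(\beta)\to0$ as $\beta\to0$. Write $H$ for Shannon entropy. There are polynomially many vectors of state counts. By Stirling's formula and continuity of entropy, the number of typical labellings has exponential rate at most

$$\sum_\tau p_\tau\sum_{e\in\tau}H\bigl(\mu_{\overline{d(e)}}\bigr)+o_\beta(1)=\sum_d\lambda_dH(\mu_d)+o_\beta(1).$$

Now consider a colour with sides $d,\bar d$. Suppose it has $N$ ports on side $d$, of which $N_{ib}$ have label $(i,b)$. Its bijection is compatible with probability either $0$ or

$$\frac{\prod_{i,b}N_{ib}!}{N!}=\exp\Bigl(-n\lambda_d\bigl(H(\mu_d)+H(\mu_{\bar d})\bigr)+o_\beta(1)n+o(n)\Bigr).$$

Multiplying over colours, the main terms cancel. This proves (6).

**Step 4: repair.** Fix a $\beta$-typical labelling and condition on its compatibility. The matching is then uniform between ports of opposite sides with reversed labels. We reveal it gradually while raising levels.

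To *saturate* a block is to make it send $M$ at every port. Initially, saturate the at most $\beta n$ blocks whose state has $\Pi$-measure zero. All other blocks are *fresh*. An unrevealed port of a saturated block is *pending*.

Fix an integer $L$. In one *round*, choose a pending port and reveal its partner. If the partner is saturated, the round ends. This always happens when the label is inadmissible. Otherwise, follow the actual avalanche: deliver the new level, recompute the responses, and reveal in turn the partners of the ports whose responses rose. A block stops being fresh once it is met.

- The round *succeeds* if the avalanche ends after meeting at most $L$ blocks, each fresh when met. These blocks form a *cluster*.
- The round *fails*, and stops, as soon as it meets a non-fresh block or an $(L+1)$st block. Saturate all blocks met in the round. If the last one belongs to an earlier cluster, saturate that whole cluster too.

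After every round the following hold:

1. Every revealed link with an unsaturated end either lies inside a cluster or joins the first block of a cluster to a saturated block.
2. Every unsaturated block sends its responses to its inputs, where inputs on unrevealed links are read from the labels. On unrevealed links it still sends its original levels.

Indeed, in a successful round each block has only one input changed, and its response at that port does not change. In a failed round, property 1 shows that all revealed links of the newly saturated blocks end in saturated blocks.

It follows that, once no pending port remains, the assignment is closed.

During the first $\delta n$ rounds, at most $(\beta+(L+1)\delta)n$ blocks are non-fresh. Every admissible label has positive density. So each reveal from such a label can be coupled to give a fresh block with the ideal law, with error $O(\beta+L\delta)$. The implied constant depends only on the system. The conditional probability that a round fails is therefore at most

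$$\max\mathbb P(Z>L)+O\bigl(L(\beta+L\delta)\bigr),$$

where the maximum is over the finitely many starting sides and labels.

A failure creates at most $D(2L+1)$ pending ports, and other rounds create none. By (5), $L\,\mathbb P(Z>L)\to0$. Choose $L$ large and then $\delta$ small, so that for all $\beta\le\delta/(4D)$ a round creates at most $1/2$ a pending port in conditional expectation.

Every round removes a pending port, and initially there are at most $\delta n/4$. By Azuma–Hoeffding, the repair lasts more than $\delta n$ rounds with probability at most $e^{-\kappa\delta n}$, where $\kappa>0$ does not depend on $\beta$.

**Step 5: conclusion.** Choose $\beta$ so small that also $\omega(\beta)<\kappa\delta/2$. By (6) and a union bound, with probability $1-e^{-\Omega(n)}$ every compatible typical labelling is repaired within $\delta n$ rounds. By Step 3, such a labelling exists.

Fresh blocks keep their inputs, so the resulting closed assignment has weight at most $(W(z)+O(\beta+L\delta))n$. Since $W(z)\le W(z^*)$ and $\delta$ can be arbitrarily small, the proposition follows. ∎

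## 6. Proof of Theorem 1

**Part (a).** By Lemma 6(b) and local convergence, $\|[\varnothing]\|/n\ge\Theta(\Psi^t(0))-o_{\mathbb P}(1)$ for every $t$. Let $t\to\infty$.

**The upper bound without seeds.** Let $x$ satisfy (1). We may take $\varepsilon$ arbitrarily small. We show that

$$\mathbb P\bigl(\|[\varnothing]\|>(\Theta(x)+4\varepsilon)n\bigr)\le e^{-\Omega(n)}. \tag{7}$$

The *mass* of a set of types is the sum of $|\tau|p_\tau$ over it. Choose a finite set $T_P$ of person types that omits mass less than $\varepsilon/2$. Choose $\varepsilon'\in(0,\varepsilon)$ with

$$\sum_{\tau\in T_P}p_\tau|\tau|\sum_{f\in\tau}\varepsilon'/\lambda_{c(f)}<\varepsilon/2. \tag{8}$$

Then choose a finite set $T_G$ of group types that omits mass less than $\varepsilon'$. Both sets contain only types with $p_\tau>0$. Call blocks of these types *regular*. Let $M$ exceed all finite thresholds in $T_P$ and all in-degrees of seats in $T_G$.

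Form a finite message system on the colours that occur in regular blocks.

- A regular person treats its inputs as exposures. At each port it sends $(M-r)^+$, where $r$ is its residual threshold computed from the other ports.
- A regular group treats an input $i$ as the seat threshold $M-i$, and sends $b_e$ at each seat $e$.
- Every other port of these colours becomes a one-port block of weight zero that sends $M$.

The weight of a regular block is its number of counted vertices passing the test in Lemma 6(a).

Define $z^*$ on the person side and the group side of colour $c$, respectively, by

$$x_{c,M-j}\qquad\text{and}\qquad\min\{1,\mathbb P(B_c\ge j)+\varepsilon'/\lambda_c\}.$$

On the group side, $\Phi(z^*)<\mathbb P(B_c\ge j)+\varepsilon'/\lambda_c$ by the choice of $T_G$.

The group-side law is within total variation distance $\varepsilon'/\lambda_c$ of the law of $\min(B_c,M)$. Truncating exposures at $M$ does not affect regular persons. So (8) and the choice of $T_P$ give $\Phi(z^*)<\Psi(x)_{c,M-j}+\varepsilon/\lambda_c$ on the person side, and also $W(z^*)\le\Theta(x)+\varepsilon/2$. By (1), Proposition 7 applies.

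A closed assignment yields a solution of (2). On each link, take $r$ to be $M$ minus the person's level if the person is regular, and $0$ otherwise. Take $b$ to be the seat's level if the group is regular, and otherwise the larger of $M$ and the seat's in-degree.

The irregular blocks contain at most $(3\varepsilon/2+o(1))n$ vertices. Lemma 6(a) now gives (7).

**Adversarial seeds.** Choose a deterministic set $S_n$ of size at most $s_n$ that maximises $\mathbb P(\|[S_n]\|>(\Theta(x)+4\varepsilon)n)$. Setting its thresholds to zero changes $o(n)$ blocks. By (A) their total size is $o(n)$, so (A) still holds with the same $p$. Hence (7) bounds the maximal probability by $e^{-\Omega(n)}$. There are only $e^{o(n)}$ possible seed sets. A union bound, followed by the infimum over $x$ and $\varepsilon$, proves the inequality in (b).

**Equality.** Fix a finite set $T$ of types with $p_\tau>0$, and fix $s>0$. Let $S(T,s)$ contain all persons whose type is outside $T$, and each other person independently with probability $s$. Giving these persons threshold zero produces maps $\Psi^*\ge s+(1-s)\Psi$ and $\Theta^*\ge\Theta$.

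Let $y$ be the least fixed point of $\Psi^*$. Then $y_c\equiv1$ for all but finitely many $c$, and $y_{c,j}$ is constant for large $j$. Moreover,

$$y-\Psi(y)\ge s(1-\Psi(y))\ge s(1-y).$$

So $y$ is a strict barrier for $\Psi$. Part (a) gives

$$\|[S(T,s)]\|/n\ge\theta^+-o_{\mathbb P}(1). \tag{9}$$

The density of $S(T,s)$ tends to zero as $T$ exhausts the support of $p$ and $s\downarrow0$. A diagonal choice completes the proof. ∎

## 7. Proof of Theorem 2

### Thinning

Let $T$ be a finite set of types with $p_\tau>0$, let $\eta\in(0,1)$, and put $p'_\tau=(1-\eta)p_\tau\mathbf 1_{\tau\in T}$. Define $\Psi',\Theta',Q'$ using $p'$ in place of $p$, with the same $\lambda_c$. With the missing probability a port stays unmatched, as in Lemma 6(b).

As $T$ increases and $\eta\downarrow0$, these objects increase to $\Psi,\Theta,Q$. By Dini's theorem, the convergence of $\Theta'$ and of each coordinate of $\Psi'$ is uniform on $\mathcal X$. By (B1), we may use only thinnings for which $Q'$ is irreducible with Perron root above $1$ on every supercritical class of $Q$.

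**Lemma 8.** Fix such a thinning and a supercritical class $J$. There is $a_0>0$ with the following property. If $x\ge\Psi'(x)$ and $x_{c,0}>0$ for some $c\in J$, then $x_{c,0}>0$ for all $c\in J$, and $\max_{c\in J}x_{c,0}\ge a_0$.

*Proof.* Since $x\ge\Psi'(x)$, a residual threshold with law $x_c$ is stochastically at most the threshold of a thinned random person of colour $c$. So we can attach to the seats independent pairs $R_f\le K_f$ with these two laws.

Consider the experiment defining $\Psi'(x)_{c',0}$, for $c'\in J$. It involves one person and the groups at its other ports. Let $f$ be a further seat of one of these groups, with colour in $J$. Let $E_f$ be the event that $R_f=0$ and that activating $f$ activates the person when the remaining seats have thresholds $K$. The two requirements are independent, given the block types. Each $E_f$ makes the person's residual threshold zero.

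Put $a_c=x_{c,0}$ and $a=\max_{c\in J}a_c$. The configurations counted by the events $E_f$ are those counted by $Q'_{cc'}$, read in reverse, with normalisation $\lambda_{c'}$ in place of $\lambda_c$. So the expected number of events that occur is $\sum_{c\in J}a_c\lambda_cQ'_{cc'}/\lambda_{c'}$. By irreducibility, all $a_c$ with $c\in J$ are positive.

The number of seats is bounded, and two given events occur together with probability at most $a^2$. Bonferroni's inequality gives

$$\lambda_{c'}a_{c'}\ge\sum_{c\in J}\lambda_ca_cQ'_{cc'}-O(a^2).$$

Sum against a positive right eigenvector $h$ of $Q'|_J$, with eigenvalue $\nu'>1$. This gives $(\nu'-1)\sum_c\lambda_ca_ch_c=O(a^2)$, so $a$ is bounded below. ∎

Suppose a supercritical class exists. Lemma 8 has two consequences.

First, the ignited barriers form a compact set. For each of them some event $E_f$ has positive probability. So with positive probability a person receives an exposure at least equal to its threshold, which is positive. By (B3), $\Theta(x)>0$. Compactness gives $\theta^->0$.

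Second, let $\theta'=\inf\{\Theta'(x):x\text{ ignited},\ x\ge\Psi'(x)\}$. Along an increasing sequence of thinnings converging to $p$,

$$\liminf\theta'\ge\theta^-. \tag{10}$$

Indeed, near-minimisers all satisfy Lemma 8 for the first thinning, so their limit points are ignited. By uniform convergence those limit points are barriers, and the values of $\Theta'$ converge along the corresponding subsequences.

### The branching process

Almost surely on survival, for every $L$, some generation contains at least $L$ particles from one supercritical class.

To see this, take an infinite line of descent, which exists by König's lemma. By (B1) it eventually stays in one class $J$. Sevastyanov's theorem [12, Chapter II, §10] states that a finite-type process with spectral radius at most $1$ dies out almost surely, provided it has no class of the kind excluded by (B2). So $J$ is supercritical.

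From any particle in $J$, the expected number of descendants in $J$ in some fixed generation exceeds $L$. The probability of at least $L$ such descendants is therefore bounded below. Lévy's zero-one law gives the claim. In particular, $\rho>0$ implies that a supercritical class exists.

### Exploring the finite network

Assume $\rho>0$ and fix a thinning. Suppose that at most $\delta_0n$ blocks have been touched, where $\delta_0=\frac\eta2\min_{\tau\in T}p_\tau$. For large $n$, the partner of an unmatched port of colour $c$ is then port $e$ of an untouched block of type $\tau$ with probability at least $p'_\tau/\lambda_c$.

Using extra randomness, *accept* this outcome with probability exactly $p'_\tau/\lambda_c$, and ignore all other outcomes. Ignoring links can only reduce activation. Starting from a uniform counted vertex $u$, we explore in three phases.

**Phase 1.** Follow the cascade without thinning, for a bounded number of generations, until it has $L$ particles in one supercritical class $J$. By the claim above and local convergence, the bound can be chosen so that this succeeds with probability at least $\rho-1/L-o(1)$, touching at most $\sqrt n$ blocks. Keep exactly $L$ of these particles.

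**Phase 2.** Process waiting particles one at a time, using the acceptance rule and keeping only children in $J$. Let $Y_i$ be the sum of $h_c$ over the waiting particles after $i$ steps, with $h$ as in Lemma 8.

The increments of $Y$ are bounded. During the first $\delta n$ steps, a reveal hits a waiting particle or a port of an already accepted person with probability $O(\delta)$. So the conditional drift is at least $(\nu'-1)\min h-O(\delta)$.

Choose $\delta>0$, independently of $L$, so that the drift is at least some $2\kappa>0$ and at most $\delta_0n/2$ blocks are touched. By Azuma–Hoeffding, the probability that $Y_i\le Y_0/2+\kappa i$ for some $i\le\delta n$ is at most

$$\sum_{i\ge1}\exp\Bigl(-\frac{(Y_0/2+\kappa i)^2}{Ci}\Bigr)$$

for a constant $C$. This tends to zero as $L\to\infty$. Otherwise we finish with at least $\delta'n$ waiting particles of one colour $c^*\in J$, where $\delta'>0$ is a constant. These are unmatched ports of persons in $[u]$.

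**Phase 3.** Condition on success so far. Choose $m$ independent uniform counted vertices, and explore their neighbourhoods in turn to a fixed depth. Accept a root as a given vertex of an untouched block of type $\tau$ with probability exactly $p'_\tau/\sigma$. Use the acceptance rule for links, with one addition: a seat of colour $c^*$ is accepted as matched to a waiting particle with probability exactly

$$\alpha=\min\{\eta,\delta'/(2\lambda_{c^*})\}.$$

Such a seat is active, so it has residual threshold zero.

The accepted neighbourhoods are independent and identically distributed trees. Define

$$x^{(0)}=0,\qquad x^{(t+1)}_{c,j}=\Psi'(x^{(t)})_{c,j}+\alpha\mathbf 1_{c=c^*}.$$

By Lemma 6(b), at the appropriate depth each root is activated within its own tree with probability $\Theta'(x^{(t)})/\sigma$. The arrays $x^{(t)}$ increase to an ignited $x$ with $x\ge\Psi'(x)$. Hence $\lim_t\Theta'(x^{(t)})\ge\theta'$.

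The fraction of the $m$ sampled vertices that lie in $[u]$ estimates the fraction of all counted vertices in $[u]$, with mean square error at most $1/m$. Let $n$, then $m$, then $t$ tend to infinity. Conditionally on success, we obtain $\|[u]\|/n\ge\theta'-o_{\mathbb P}(1)$.

Now let $L\to\infty$ and use (10). For every $\varepsilon>0$,

$$\liminf_n\mathbb P\bigl(\|[u]\|\ge(\theta^--\varepsilon)n\bigr)\ge\rho. \tag{11}$$

### Conclusion

Let $U_n$ be the fraction in (a). All thresholds are positive, so whether $[u]$ has at most a given number of vertices is determined by a bounded-depth neighbourhood. Local convergence gives $U_n\ge1-\rho-o_{\mathbb P}(1)$. This finishes the proof when $\rho=0$.

When $\rho>0$, let $X_n$ be the fraction of counted $u$ with $\|[u]\|\ge(\theta^--\varepsilon)n$. For large $n$ we have $X_n+U_n\le1$, so $X_n\le\rho+o_{\mathbb P}(1)$. By (11), $\liminf\mathbb EX_n\ge\rho$. Hence $X_n\to\rho$ and $U_n\to1-\rho$ in probability. Theorem 1(b) supplies the upper bound for all $u$ simultaneously. ∎

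## 8. Proof of Theorem 3

**(a)** By local convergence, there are $L_n\to\infty$ such that $[u]$ contains at least $L_n$ persons with probability at least $\rho-o(1)$. Take $S_n=S(T_n,s(n))$, where $T_n$ increases and $s(n)\to0$ slowly enough that (9) holds and $s(n)L_n\to\infty$. The set $S_n$ is independent of the matching, so $[u]$ meets it with probability at least $\rho-o(1)$.

Merge $S_n$ into one person of threshold $1$ that keeps all their ports. Its size is $o_{\mathbb P}(n)$, so (A) holds with the same $p$. If the original cascade reaches $S_n$, then the new cascade activates the merged person, and hence all of $[S_n]\setminus S_n$. Now (9) and Theorem 2 prove (a).

**(c)** We have $\Psi_\pi=\pi\Psi$, and $\Theta_\pi$ is nondecreasing in $\pi$. The positive entries of $Q$ are the same for all $\pi>0$.

Let $\pi<\pi'$, with $\pi'$ supercritical, and let $x$ be an ignited barrier for $\pi'$. By Lemma 8, $\min_cx_{c,0}>0$. Moreover,

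$$x-\Psi_\pi(x)\ge(1-\pi/\pi')x\ge(1-\pi/\pi')\min_cx_{c,0}.$$

So $x$ is a strict barrier for $\pi$, and

$$\theta^+(\pi)\le\theta^-(\pi'). \tag{12}$$

The open intervals $(\theta^-(\pi),\theta^+(\pi))$ for supercritical $\pi$ are therefore disjoint. Only countably many of them are nonempty.

**(b)** Apply (12) with $\pi'=1$. For each fixed $\pi<1$, Theorem 1(b) bounds every single-seed cascade by $(\theta^-+o_{\mathbb P}(1))n$. This remains true if $\pi_n\uparrow1$ slowly enough. The resulting lists satisfy (A) with the original $p$, so Theorem 2 gives the matching lower bound. ∎
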